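\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\pr}[1]{\mathbb{P}\left\{ #1 \right\}}
\newcommand{\EXP}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\newcommand{\LR}{\mathsf{LR}}
\newcommand{\LP}{\mathsf{LP}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Random edge ideals: short proofs of the double phase transition\\ and of the laws of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

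\begin{abstract}
Banerjee and Yogeshwaran proved that linear resolution and linear presentation of the edge ideal of the \ER{} graph $G(n,p)$ undergo a double phase transition, governed by $(n(1-p))^4p^2$. We give a short proof whose only probabilistic ingredients are independence and the union bound. The second moment computation is replaced by the choice of a maximal matching in each half of the vertex set. The same argument shows, for all $n$ and $p$, that linear presentation has probability at most $3\exp(-n^2p(1-p)^2/400)$. We also recover the limits in the two critical windows, and we shorten the proof of their laws of large numbers for regularity, projective dimension and depth.
\end{abstract}

\section{Introduction}
\label{s:intro}

Many homological properties of an edge ideal can be read from the induced subgraphs of its graph. The resolution is linear exactly when the complement has no induced cycle of length at least four \cite{Fr1990}. The presentation is linear exactly when the complement has no induced cycle of length four \cite{NePe2013}. Such criteria turn questions about typical edge ideals into questions about random graphs.

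Random monomial ideals were studied by De Loera, Petrovi\'c, Silverstein, Stasi and Wilburne \cite{DPSSW}, and by Erman and Yang \cite{EY}. Banerjee and Yogeshwaran \cite{BY} then determined, for edge ideals of \ER{} graphs, when the resolution and the presentation are linear. They also proved laws of large numbers for the basic homological invariants in the sparse regime. Later work treats regularity and projective dimension when $1-p=n^{-\alpha}$ \cite{DN}, typical graphs with a vanishing Betti number \cite{EO}, and normality and Krull dimension \cite{MMM}. The induced subgraphs needed in \cite{BY} and \cite{MMM} are found by the second moment method, through a list of the ways in which two copies can overlap.

The main purpose of this article is to prove the double phase transition of \cite{BY} (Theorem \ref{t:lrlp}) without any such list. We expose the graph in two rounds, in such a way that the candidates examined in the second round are independent. We also prove the companion result on critical windows (Theorem \ref{t:window}) and the laws of large numbers (Theorem \ref{t:lln}). These three theorems are the results that \cite{BY} names as its main contributions. Its theorem on unmixedness is not considered here.

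The theorems are stated below, each followed by a comparison with earlier work. Section \ref{s:prelims} lists the standard facts that we use, and Section \ref{s:proofs} contains the proofs. No result proved in \cite{BY} is assumed.

\subsection{Our Results}

Fix a field $K$. The edge ideal of a simple graph $G$ on $[n]=\{1,\ldots,n\}$ is
\[
I(G):=(x_ix_j : ij\in E(G))\subset K[x_1,\ldots,x_n].
\]
In the random graph $G(n,p)$, the pairs of vertices are edges independently with probability $p=p(n)\in[0,1]$. Put $I(n,p):=I(G(n,p))$ and
\[
q:=1-p,\qquad t:=nq\sqrt p,\qquad\text{so that}\qquad t^4=(n(1-p))^4p^2 .
\]
Limits are taken as $n\to\infty$ unless stated otherwise.

\subsubsection{Critical windows for linear presentation and resolution}

Let $\LR$ and $\LP$ be the events that $I(n,p)$ has linear resolution and linear presentation, respectively. Then $\LR\subseteq\LP$. The zero ideal counts as having both properties.

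\begin{theorem}[{cf.\ \cite[Theorem 1.1]{BY}}]
\label{t:lrlp}
Let $p=p(n)$ be any sequence in $[0,1]$.
\begin{enumerate}
\item If $t\to0$, then $\pr{\LR}$ and $\pr{\LP}$ tend to $1$.
\item If $t\to\infty$, then $\pr{\LR}$ and $\pr{\LP}$ tend to $0$. More precisely, for all $n$ and $p$,
\begin{equation}
\label{e:exp}
\pr{\LP}\le 3e^{-t^2/400}.
\end{equation}
\item If $nq\to0$ or $nq\to\infty$, then $\pr{\LP\setminus\LR}\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{BY}}]
\label{t:window}
Suppose that $t^4\to\lambda\in(0,\infty)$.
\begin{enumerate}
\item If $p\to0$, then $\pr{\LR}$ and $\pr{\LP}$ both tend to $e^{-\sqrt\lambda/2}(1+\sqrt\lambda/2)$.
\item If $p\to1$, then $\pr{\LP}\to e^{-\lambda/8}$ and $\pr{\LR}\to\exp\bigl(-\sum_{j\ge4}\frac{\lambda^{j/4}}{2j}\bigr)$. The last limit is $0$ for $\lambda\ge1$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{BY}, part (2) of Theorem \ref{t:lrlp} is proved by splitting the second moment of the number of induced $4$-cycles into five classes of overlaps. That method gives polynomial decay, and the bound \eqref{e:exp} does not appear there. Parts (1) and (3) are obtained in \cite{BY} from a series of expected numbers of chordless cycles. Here they follow from crude union bounds together with \eqref{e:exp}.

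Two-round exposure is a standard device (see \cite{JLR}), and so is the fact that a maximal matching leaves an independent set uncovered. We have not seen them used for this theorem. For Theorem \ref{t:window} we claim no new idea. We follow the plan of \cite{BY}, but in place of the Poisson limit theorems quoted there we apply the classical factorial moment argument directly to induced cycles.
\end{remark}

Here is the idea behind \eqref{e:exp}. The obstruction to linear presentation is a set of four vertices inducing two disjoint edges. Such a set has a perfect matching both in the graph and in its complement, so we may look for it starting from the sparser of the two. In that graph, choose a maximal matching inside each half of the vertex set. An edge of the first matching and an edge of the second span an obstruction with probability at least $q^2/4$. This is decided by the four pairs between the two edges, and different choices of edges use different pairs. The trials are therefore independent, and it only remains to see that the matchings are not too small.

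\subsubsection{Algebraic invariants in the sparse regime}

For a finite graph $G$, let $\reg G$, $\pd G$ and $\depth G$ be the regularity, projective dimension and depth of the quotient ring $R(G):=K[x_v:v\in V(G)]/I(G)$. The invariants of the ideal are
\begin{equation}
\label{e:shift}
\reg I(G)=\reg G+1,\qquad \pd I(G)=\pd G-1,\qquad \depth I(G)=\depth G+1,
\end{equation}
which we adopt as a convention when $I(G)=0$. Let $|G|$ be the number of vertices of $G$ and $\nu(G)$ its induced matching number. Let $GW(\lambda)$ be the Galton--Watson tree with Poisson$(\lambda)$ offspring.

\begin{theorem}[{\cite[Theorem 1.4]{BY}}]
\label{t:lln}
Let $p=\min\{\lambda/n,1\}$ with $\lambda>0$, and let $h$ be $\reg$, $\pd$ or $\depth$. The following hold however the graphs $G(n,p)$ are coupled.
\begin{enumerate}
\item Almost surely, $n^{-1}\bigl(h(I(n,p))-\EXP{h(I(n,p))}\bigr)\to0$.
\item If $\lambda\le1$, then almost surely
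\[
\frac{h(I(n,p))}{n}\to\EXP{\frac{h(GW(\lambda))}{|GW(\lambda)|}}.
\]
For $h=\reg$, the numerator on the right equals $\nu(GW(\lambda))$.
\end{enumerate}
\end{theorem}

\begin{remark}
Deleting a vertex of large degree can change the projective dimension by a large amount. For this reason \cite{BY} derives a concentration inequality for near-Lipschitz functionals from a martingale inequality with exceptional events. We instead maximize the invariant over induced subgraphs of bounded degree. The result is Lipschitz on all graphs, so the ordinary bounded differences inequality applies. The general principle of passing to a Lipschitz extension is known: see Combes \cite{Combes} and, for extensions from graphs of bounded degree, \cite{KNRS}. In part (2) we keep the reduction of \cite{BY} to the component of one vertex, and replace the appeal to local weak convergence by the usual count of labelled trees.
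\end{remark}

\noindent\textbf{Questions for further research}: For $p\le1/2$, the graph has no edge with probability at least $e^{-n^2p}\ge e^{-4t^2}$, so the exponent in \eqref{e:exp} has the right order. We have not determined the right order when $p\to1$. Our arguments also do not address the question, raised in \cite{BY}, of the limits in Theorem \ref{t:lln}(2) for $\lambda>1$.

\section{Preliminaries}
\label{s:prelims}

\subsection{Combinatorial preliminaries}

We write $G^c$ for the complement of $G$, $G[W]$ for the subgraph induced on $W$, and $N[v]$ for the set consisting of $v$ and its neighbours. A \emph{matching} is a set of pairwise disjoint edges. It is \emph{maximal} if no edge joins two vertices that it leaves uncovered. It is \emph{induced} if its vertices span no further edge, and $\nu(G)$ is the largest size of an induced matching.

A \emph{gap} is an induced matching with two edges; equivalently, its four vertices induce a $4$-cycle in $G^c$. The graph $G$ is \emph{cochordal} if $G^c$ has no induced cycle of length at least four. Such a cycle has at least two missing chords, and these are edges of $G$. Hence a graph with at most one edge is cochordal. On the other hand, if the edges of $G$ are pairwise disjoint, then any two of them form a gap. So for a graph $G$ with pairwise disjoint edges,
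\begin{equation}
\label{e:disjoint}
G\text{ is cochordal}\iff G\text{ has no gap}\iff G\text{ has at most one edge}.
\end{equation}

\subsection{Edge ideals}

We refer to \cite{MS} for the algebraic definitions. As in \cite{BY}, the only algebra in Theorems \ref{t:lrlp} and \ref{t:window} is the following translation.

\begin{theorem}[{\cite{Fr1990}; \cite[Proposition 1.3]{NePe2013}}]
\label{t:dict}
The ideal $I(G)$ has linear resolution exactly when $G$ is cochordal, and linear presentation exactly when $G$ has no gap.
\end{theorem}

The rest of this subsection is needed only for Theorem \ref{t:lln}. For $W\subseteq V(G)$, let $\Ind(W)$ be the simplicial complex of independent sets of $G[W]$. Call $(W,j)$ a \emph{witness} for $G$ if $\widetilde H_{j-1}(\Ind(W);K)\ne0$. The pair $(\emptyset,0)$ is always a witness. Hochster's formula \cite[Corollary 5.12]{MS} gives
\begin{equation}
\label{e:hochster}
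\reg G=\max j,\qquad \pd G=\max\,(|W|-j),
\end{equation}
where the maxima are over all witnesses $(W,j)$. In particular, both invariants lie in $[0,|G|]$. Both are additive over components, since the minimal resolution of $R(G_1\sqcup G_2)=R(G_1)\otimes_KR(G_2)$ is the tensor product of those of the factors. The Auslander--Buchsbaum formula gives $\depth G=|G|-\pd G$. Finally, $\reg T=\nu(T)$ for every finite tree $T$, by a theorem of Zheng \cite{Zheng}.

\subsection{\ER{} random graphs}

For $G=G(n,p)$, the complement $G^c$ has the law of $G(n,q)$. The union bound gives
\begin{align}
\pr{G\text{ has an edge}}&\le n^2p,\label{e:edge}\\
\pr{\text{two edges of $G$ share a vertex}}&\le n^3p^2,\label{e:path}\\
\pr{G^c\text{ has a cycle of length greater than }\ell}&\le\sum_{j>\ell}(nq)^j.\label{e:cycle}
\end{align}
Theorem \ref{t:lrlp} needs nothing more. The other two theorems use the following textbook facts, in which $(x)_s:=x(x-1)\cdots(x-s+1)$.

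\paragraph{Factorial moments \cite[Section 6.1]{JLR}:} Let $X_n$ be non-negative integer random variables and $\sigma\in[0,\infty)$. If $\EXP{(X_n)_s}\to\sigma^s$ for every $s\ge1$, then $\pr{X_n=0}\to e^{-\sigma}$.

\paragraph{Bounded differences \cite{McD}:} Let $Z$ be a function of $n$ independent random variables. If changing any one variable changes $Z$ by at most $D$, then $\pr{|Z-\EXP{Z}|\ge u}\le2\exp(-2u^2/(nD^2))$ for all $u>0$.

\paragraph{Extinction \cite[Chapter I]{AN}:} For $\lambda\le1$, the tree $GW(\lambda)$ is almost surely finite.

\section{Proofs}
\label{s:proofs}

\subsection{Proofs of Theorems \ref{t:lrlp} and \ref{t:window}}

Let $G=G(n,p)$. By Theorem \ref{t:dict}, $\LR$ is the event that $G$ is cochordal and $\LP$ is the event that $G$ has no gap. Since $\max\{q,\sqrt p\}\ge1/2$, we have
\begin{equation}
\label{e:min}
\min\{nq,\,n\sqrt p\}\le 2t.
\end{equation}

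\begin{proof}[Proof of Theorem \ref{t:lrlp}]
(1) Let $t\le1/4$. If $n\sqrt p\le2t$, then by \eqref{e:edge} the graph $G$ has an edge with probability at most $4t^2$. Otherwise $nq\le2t$ by \eqref{e:min}, and by \eqref{e:cycle} the graph $G^c$ has a cycle with probability at most $\sum_{j\ge3}(2t)^j\le4t^2$. In either case $\pr{\LP}\ge\pr{\LR}\ge1-4t^2$.

\medskip
(2) We prove \eqref{e:exp}. We may assume $t\ge20$, since otherwise the bound exceeds $1$. Then $n\ge40$, because $t\le n\sqrt{pq}\le n/2$. Let $F=G$ if $p\le1/2$ and $F=G^c$ otherwise. The edge probability of $F$ is $r:=\min\{p,q\}\ge pq$. The real number $k:=n\sqrt p/10$ satisfies
\[
k\le n/10,\qquad kq=t/10,\qquad n^2r\ge10kt.
\]
Fix disjoint sets $A$ and $B$ of $\lfloor n/2\rfloor$ vertices each.

\emph{First round.} Reveal $F[A]$ and $F[B]$, and choose maximal matchings $M_A$ and $M_B$ in them. There are at most $(n^2/8)^j/j!$ possible matchings with $j$ edges on $A$. For $j<k$, each leaves at least $(n-1)/2-n/5\ge n/4+1$ vertices of $A$ uncovered, and these span at least $n^2/32$ pairs. For it to be a maximal matching of $F[A]$, its $j$ edges must be present and all those pairs absent. Therefore
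\[
\pr{|M_A|<k}\le e^{-n^2r/32}\sum_{0\le j<k}\frac{(n^2r/8)^j}{j!}
\le e^{-n^2r/32}\cdot 8^ke^{n^2r/64}
\le\bigl(8e^{-10t/64}\bigr)^k\le e^{-t^2/400}.
\]
The last step uses $8e^{-10t/64}\le e^{-t/40}$, valid for $t\ge20$, and $k\ge t/10$. The same bound holds for $M_B$.

\emph{Second round.} Condition on a first round with $|M_A|,|M_B|\ge k$, and reveal the pairs between $A$ and $B$. Take $ab\in M_A$ and $cd\in M_B$, and consider the four pairs $ac,ad,bc,bd$.
\begin{itemize}
\item If $F=G$, then $\{a,b,c,d\}$ spans a gap of $G$ when none of the four is an edge of $G$. This has probability $q^4\ge q^2/4$.
\item If $F=G^c$, then $\{a,b,c,d\}$ spans a gap of $G$ when $ac,bd$ are edges of $G$ and $ad,bc$ are not. This has probability $p^2q^2\ge q^2/4$.
\end{itemize}
Different elements of $M_A\times M_B$ involve disjoint sets of pairs, so these events are independent. The conditional probability that none occurs is at most
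\[
(1-q^2/4)^{k^2}\le e^{-(kq)^2/4}=e^{-t^2/400}.
\]
Adding the three failure probabilities gives \eqref{e:exp}.

\medskip
(3) If $nq\to0$, then $t\to0$ and part (1) applies. Suppose that $nq\to\infty$. By \eqref{e:disjoint}, on the event $\LP\setminus\LR$ two edges of $G$ share a vertex. So \eqref{e:path} and \eqref{e:exp} give
\[
\pr{\LP\setminus\LR}\le\min\bigl\{n^3p^2,\;3e^{-t^2/400}\bigr\}.
\]
For those $n$ with $p\le n^{-7/4}$, the first term is at most $n^{-1/2}$. For all other $n$, \eqref{e:min} gives $2t\ge\min\{nq,n^{1/8}\}$, which tends to infinity. Hence the minimum tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:window}]
(1) Here $n^2p\to\sqrt\lambda$, so $n^3p^2\to0$. By \eqref{e:disjoint} and \eqref{e:path}, both $\pr{\LR}$ and $\pr{\LP}$ differ by $o(1)$ from the probability that $G$ has at most one edge. With $N=\binom n2$, that probability is
\[
q^N+Npq^{N-1}\to e^{-\sqrt\lambda/2}\bigl(1+\sqrt\lambda/2\bigr).
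\]

(2) Here $nq\to c:=\lambda^{1/4}$. Fix $\ell\ge4$. Let $X_\ell$ count the induced cycles of $G^c$ with length in $[4,\ell]$, and put $\sigma_\ell:=\sum_{j=4}^\ell c^j/(2j)$. For fixed $s$, the moment $\EXP{(X_\ell)_s}$ is the expected number of ordered $s$-tuples of distinct such cycles. The vertex-disjoint tuples with lengths $j_1,\ldots,j_s$ and total length $v$ contribute
\[
(n)_v\prod_{i=1}^s\frac{q^{j_i}p^{j_i(j_i-3)/2}}{2j_i}\to\prod_{i=1}^s\frac{c^{j_i}}{2j_i},
\]
and these limits sum to $\sigma_\ell^s$. In any other tuple, the union of the cycles has minimum degree at least $2$. It is not $2$-regular, because distinct cycles of a $2$-regular graph are disjoint. So if it has $v$ vertices, it has at least $v+1$ edges. For each $v\le s\ell$, such tuples contribute $O(n^vq^{v+1})=O(1/n)$. Hence $\pr{X_\ell=0}\to e^{-\sigma_\ell}$.

Taking $\ell=4$ gives $\pr{\LP}\to e^{-\lambda/8}$. Moreover, by \eqref{e:cycle},
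\[
\pr{X_\ell=0}-\sum_{j>\ell}(nq)^j\le\pr{\LR}\le\pr{X_\ell=0}.
\]
Let $n\to\infty$ and then $\ell\to\infty$. If $c<1$, both bounds tend to $\exp(-\sum_{j\ge4}c^j/(2j))$. If $c\ge1$, then $\sigma_\ell\to\infty$ and the upper bound tends to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lln}}

We begin with a known estimate on vertex deletion (compare \cite{DHS,DS} and \cite[Section 3.2]{BY}). One argument covers both invariants.

\begin{lemma}
\label{l:delete}
Let $h$ be $\reg$ or $\pd$. For every graph $G$ and every vertex $v$ of $G$,
\[
h(G-v)\le h(G)\le h(G-v)+\max\{1,\deg v\}.
\]
\end{lemma}

\begin{proof}
The witnesses for $G-v$ are the witnesses $(W,j)$ for $G$ with $v\notin W$. By \eqref{e:hochster}, this gives the first inequality. Now let $(W,j)$ be a witness for $G$ with $v\in W$. The complex $\Ind(W)$ is the union of $\Ind(W\setminus\{v\})$ and a cone with apex $v$, and these meet in $\Ind(W\setminus N[v])$. So the Mayer--Vietoris sequence
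\[
\widetilde H_{j-1}(\Ind(W\setminus\{v\}))\to\widetilde H_{j-1}(\Ind(W))\to\widetilde H_{j-2}(\Ind(W\setminus N[v]))
\]
is exact. Hence $(W\setminus\{v\},j)$ or $(W\setminus N[v],j-1)$ is a witness for $G-v$. Passing to it lowers $j$ by at most $1$, and $|W|-j$ by at most $\max\{1,\deg v\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lln}]
Let $G=G(n,p)$. By \eqref{e:shift} and the identity $\depth G=|G|-\pd G$, it suffices to treat $h(G)$ for $h=\reg$ and $h=\pd$.

\medskip
(1) Let $D:=\lceil n^{1/4}\rceil$. For any graph $H$, define
\[
h_D(H):=\max\bigl\{h(H[W]) : W\subseteq V(H),\text{ all degrees in $H[W]$ are at most }D\bigr\}.
\]
Applying Lemma \ref{l:delete} to a maximizing subgraph gives $h_D(H-v)\le h_D(H)\le h_D(H-v)+D$ for every vertex $v$. So changing the edges at one vertex changes $h_D$ by at most $D$. The graph $G$ is determined by the $n$ independent sets $\{u<v: uv\in E(G)\}$, $v\in[n]$, and thus the bounded differences inequality applies to $h_D(G)$.

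By the first inequality of Lemma \ref{l:delete}, $h_D(G)=h(G)$ unless some degree in $G$ exceeds $D$. That event has probability at most $n\binom nDp^D\le n\lambda^D/D!=:\delta_n$. Both quantities lie in $[0,n]$, so their means differ by at most $n\delta_n$. For every $\varepsilon>0$ we obtain
\[
\pr{|h(G)-\EXP{h(G)}|\ge(\varepsilon+\delta_n)n}\le\delta_n+2e^{-2\varepsilon^2n/D^2}.
\]
Both terms on the right decay faster than any power of $n$. The Borel--Cantelli lemma gives (1).

\medskip
(2) By (1), it is enough to find the limit of the mean. Put $f(H):=h(H)/|H|\in[0,1]$, and let $C$ be the component of vertex $1$ in $G$. Additivity over components and symmetry give $\EXP{h(G)}/n=\EXP{f(C)}$.

When $C$ is a tree, root it at $1$ and order the children of each vertex by their labels. Let $T$ be an ordered rooted tree with $s$ vertices, having $d_1,\ldots,d_s$ children. It has $(n-1)_{s-1}/\prod_id_i!$ labellings by distinct elements of $[n]$ in which the root is $1$ and siblings are in increasing order. Since $\sum_id_i=s-1$,
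\[
\pr{C=T}=\frac{(n-1)_{s-1}}{\prod_id_i!}\,p^{s-1}q^{s(n-s)+\binom{s-1}2}\to\prod_{i=1}^s\frac{e^{-\lambda}\lambda^{d_i}}{d_i!}=\pr{GW(\lambda)=T}.
\]
For $\lambda\le1$, these limits sum to $1$ over all finite $T$. Fatou's lemma, applied to $f$ and to $1-f$, now gives $\EXP{f(C)}\to\EXP{f(GW(\lambda))}$. The last assertion of the theorem is the identity $\reg T=\nu(T)$ for trees.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} K.~B. Athreya and P.~E. Ney, \emph{Branching Processes}, Springer, 1972.

\bibitem{BY} A.~Banerjee and D.~Yogeshwaran, Edge ideals of Erd\H{o}s--R\'enyi random graphs: linear resolution, unmixedness and regularity, \emph{J. Algebraic Combin.} (2023); arXiv:2007.08869. Numbering refers to the arXiv version.

\bibitem{Combes} R.~Combes, An extension of McDiarmid's inequality, arXiv:1511.05240.

\bibitem{DHS} H.~Dao, C.~Huneke and J.~Schweig, Bounds on the regularity and projective dimension of ideals associated to graphs, \emph{J. Algebraic Combin.} 38 (2013), 37--55.

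\bibitem{DS} H.~Dao and J.~Schweig, Projective dimension, graph domination parameters, and independence complex homology, arXiv:1110.2841.

\bibitem{DPSSW} J.~A. De Loera, S.~Petrovi\'c, L.~Silverstein, D.~Stasi and D.~Wilburne, Random monomial ideals, \emph{J. Algebra} 519 (2019), 440--473.

\bibitem{DN} A.~Dochtermann and A.~Newman, Random subcomplexes and Betti numbers of random edge ideals, arXiv:2104.12882.

\bibitem{EO} A.~Engstr\"om and M.~Orlich, The regularity of almost all edge ideals, arXiv:2108.07304.

\bibitem{EY} D.~Erman and J.~Yang, Random flag complexes and asymptotic syzygies, \emph{Algebra Number Theory} 12 (2018), 2151--2166.

\bibitem{Fr1990} R.~Fr\"oberg, On Stanley--Reisner rings, in \emph{Topics in Algebra}, Banach Center Publ. 26, Part 2, PWN, 1990, 57--70.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KNRS} S.~P. Kasiviswanathan, K.~Nissim, S.~Raskhodnikova and A.~Smith, Analyzing graphs with node differential privacy, in \emph{Theory of Cryptography (TCC 2013)}, Springer, 2013, 457--476.

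\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics}, London Math. Soc. Lecture Note Ser. 141, 1989, 148--188.

\bibitem{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial Commutative Algebra}, Springer, 2005.

\bibitem{MMM} D.~Munoz George, H.~Mu\~noz-George and K.~Mu\~noz George, Probabilities of random monomial ideals associated to large graphs, arXiv:2601.06739.

\bibitem{NePe2013} E.~Nevo and I.~Peeva, $C_4$-free edge ideals, \emph{J. Algebraic Combin.} 37 (2013), 243--248.

\bibitem{Zheng} X.~Zheng, Resolutions of facet ideals, \emph{Comm. Algebra} 32 (2004), 2301--2324.

\end{thebibliography}

\end{document}
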